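\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Almost commuting orthogonal matrices: a short proof]
{A Short Proof That Almost Commuting Orthogonal Matrices Are Nearly Commuting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Loring and S{\o}rensen proved that a pair of real orthogonal, or symplectic
unitary, matrices with small commutator is near a commuting pair of the same
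kind, uniformly in the dimension.
We give a short, self-contained proof.
It consists of a count of ranks and a telescoping product of polar parts, and
it uses neither Lin's theorem nor $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Can two self-adjoint contractions with small commutator be made to commute by
a perturbation that is small in the operator norm, however large the matrices
are?
This problem of Halmos \cite{Halmos} was solved in the affirmative by Lin
\cite{Lin}, and Friis and R{\o}rdam \cite{FR} found a much shorter solution.
For unitary matrices the answer is no, by an example of Voiculescu
\cite{Voiculescu}.
Exel and Loring \cite{EL} explained the example by a winding number, the Bott
index, and it was shown in \cite{ELP,GL} that nothing else stands in the way.

The Bott index of a real or symplectic pair vanishes, so such a pair has
commuting complex approximants.
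Loring and S{\o}rensen discovered that one need not leave the original group
to find them.

\begin{thm}[{\cite[Theorem 1.1]{LS}}] \label{thm:main}
Given $\e>0$, there is $\delta>0$ with the following property.
If $U$ and $V$ are real orthogonal matrices, of any size, and
$\|UV-VU\|\leq\delta$, then there are commuting real orthogonal matrices $U'$
and $V'$ with
\[
	\|U-U'\|\leq\e \quad\text{and}\quad \|V-V'\|\leq\e .
\]
The same is true with ``symplectic unitary'' in place of ``real orthogonal''
throughout.
\end{thm}

We know of two earlier proofs.
The one in \cite{LS} perforates a torus, retracts it onto a graph, and then
breaks up the graph.
It relies on pushouts and semiprojectivity for real $C^*$-algebras, on the
$K$-theoretic description of the Bott index, and on extension theorems such as
that of \cite{Loring}.
Herrera's recent proof \cite{Herrera2} passes from the torus to the sphere,
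where the work of Hastings and Loring \cite{HL} and the quantitative form of
Lin's theorem \cite{KS} apply, and then restores the symmetry by the bootstrap
of \cite{Herrera1}.
It has the merit of bounding the distance by a constant times
$\|UV-VU\|^{1/8}$.
Our proof, like the original one, gives no rate.

The argument below assumes only linear algebra, the Gelfand theory of
commutative $C^*$-algebras, and the Tietze extension theorem.
It has two steps.
A count of ranks replaces the pair of unitaries by a self-adjoint element and
a unitary, that is, it replaces the torus by a cylinder.
We then cut the cylinder in two with an explicit formula, a noncommutative
version of the argument principle.
The second step is where other proofs call on Lin's theorem or on the
machinery behind it.
Here it takes about a page, and we have not seen the formula elsewhere.

Several of the ingredients are borrowed.
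Working with sequences of matrices modulo null sequences comes from
\cite{Lin,FR}, and the two properties of this quotient that we exploit, polar
decompositions and logarithms, are those used by Friis and R{\o}rdam.
Looking for almost reducing substitutes for spectral projections goes back to
Davidson \cite{Davidson}; see also \cite{Hastings,Herrera1}.
The idea of working on half of the spectrum and reflecting the result is found
in \cite{LS,Herrera1}.
Our rank count amounts to the vanishing of the isospectral invariant of
\cite{BEEK} (see also \cite{DHK}), and what we do with it is the familiar
decoupling of a banded unitary with zero flow \cite{Kitaev,GNVW}.
Bols \cite[Section 5.2]{Bols} combines such a decoupling with Lin's theorem
for the cylinder, for a different purpose.
No result from any of these papers is used in the proof.

\section{Restating the problem for sequences} \label{sec:setup}

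The two cases of Theorem~\ref{thm:main} can be treated together.
In the real case let $J$ be complex conjugation on $\bbC^d$.
In the symplectic case let $J(\xi,\zeta)=(\ol\zeta,-\ol\xi)$ on
$\bbC^d=\bbC^{d/2}\oplus\bbC^{d/2}$.
For $X\in M_d(\bbC)$ put
\[
	\ol X=JXJ^{-1},
\]
and call $X$ \emph{self-conjugate} if $\ol X=X$.
The map $X\mapsto\ol X$ is a conjugate-linear $*$-automorphism of order two,
and it preserves norms and ranks.
The self-conjugate unitaries are exactly the real orthogonal matrices in the
first case, and the symplectic unitaries in the second.

From now on we fix self-conjugate unitaries $U_n,V_n\in M_{d_n}(\bbC)$ with
$\|[U_n,V_n]\|\to0$, where $[a,b]=ab-ba$.
Let
\[
	\cQ=\prod M_{d_n}(\bbC)\Big/\bigoplus M_{d_n}(\bbC)
\]
be the $C^*$-algebra of bounded sequences modulo those tending to zero.
The class of $(X_n)$ has norm $\limsup\|X_n\|$, and conjugation passes to
$\cQ$.
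The classes $u$ and $v$ of $(U_n)$ and $(V_n)$ are commuting self-conjugate
unitaries.
Theorem~\ref{thm:main} will follow easily from the next statement.

\begin{thm} \label{thm:finiteOrder}
For every even $m\geq2$ and every $\eta>0$ there is a self-conjugate unitary
$u'\in\cQ$ such that
\[
	(u')^m=1,\qquad \|u'-u\|\leq\pi/m,\qquad \|[u',v]\|\leq\eta .
\]
\end{thm}

We record the properties of $\cQ$ that we need.
Each is seen by choosing representing matrices and working one $n$ at a time.

\begin{enumerate}
\item[(Q1)] Every $x\in\cQ$ can be written as $w|x|$ with $w\in\cQ$ the class
of a sequence of unitaries.
\item[(Q2)] Every unitary $s\in\cQ$ can be written as $e^{it}$ with
$t=t^*\in\cQ$ and $\|t\|\leq\pi$.
(By (Q1), $s$ is represented by unitaries.)
\item[(Q3)] For a bounded function $\varphi$ on the unit circle $\bbT$, let
$\varphi(u)$ be the class of $(\varphi(U_n))$.
Then $\varphi\mapsto\varphi(u)$ is a $*$-homomorphism extending the continuous
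functional calculus.
In particular, $\varphi(u)$ commutes with $v$ when $\varphi$ is continuous.
\item[(Q4)] The element $\ol{\varphi(u)}$ is given by the function
$\lambda\mapsto\ol{\varphi(\ol\lambda)}$, because $J$ carries the
$\lambda$-eigenspace of $U_n$ onto its $\ol\lambda$-eigenspace.
\end{enumerate}

\section{From the torus to the cylinder}

In this section we trade $(u,v)$ for a commuting pair $(h,y)$, with $h$
self-adjoint and $y$ unitary, that carries the same information over the upper
half of the spectrum of $u$.
Define $\ell\colon\bbT\to[0,\pi]$ by
\[
	\ell(e^{i\theta})=
	\begin{cases}
		\theta, & 0\leq\theta\leq\pi,\\
		\pi, & \pi<\theta<3\pi/2,\\
		0, & 3\pi/2\leq\theta<2\pi,
	\end{cases}
\]
and put $h=\ell(u)$.
The only discontinuity of $\ell$ is at $-i$.
Because of it $h$ need not commute with $v$, and we must correct $v$ there.

\begin{prop} \label{prop:cylinder}
There is a unitary $y\in\cQ$ that commutes with $h$ and satisfies
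\begin{equation} \label{eq:transfer}
	\tau(h)\,y=\tau(h)\,v=v\,\tau(h)
\end{equation}
for every continuous function $\tau$ on $[0,\pi]$ with $\tau(0)=\tau(\pi)=0$.
\end{prop}

Let $\chi$ be the indicator function of the open left half of $\bbT$, and put
$f=\chi(u)$ and $f'=vfv^*$.
Both are self-conjugate projections.
Let $g$ be the projection given by the indicator function of the open lower
half of $\bbT$, so that $\ol g$ corresponds to the open upper half and
$1-g-\ol g$ to $\{1,-1\}$.
Finally, fix a continuous function $\rho$ on $\bbT$ that is $1$ near $-i$ and
$0$ near $i$.
The proposition rests on the following lemma.

\begin{lem} \label{lem:rank}
We have
\begin{equation} \label{eq:local}
	(f'-f)g=(f'-f)\rho(u)=g(f'-f),
\end{equation}
and there is a unitary $z\in\cQ$ with $z(1-g)=(1-g)z=1-g$ and
$z(f'g)z^*=fg$.
\end{lem}

\begin{proof}
Suppose a bounded function $\varphi$ vanishes near $\pm i$.
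Choose a continuous $\kappa$ that vanishes near $\pm i$ and has
$\kappa\varphi=\varphi$.
As $\kappa$ and $\chi\kappa$ are continuous, $v$ commutes with $\kappa(u)$ and
with $f\kappa(u)$.
Hence $f'\kappa(u)=vf\kappa(u)v^*=f\kappa(u)$, and so $(f'-f)\varphi(u)=0$.
Likewise $\varphi(u)(f'-f)=0$.
This applies to $g-\rho(u)$, and $\rho(u)$ commutes with $f$ and $f'$, so
\eqref{eq:local} holds.
In particular $f'$ commutes with $g$, and $f'g$ is a projection.
It also applies to $1-g-\ol g$, which gives
\begin{equation} \label{eq:three}
	f'=f'g+\ol{f'g}+f(1-g-\ol g).
\end{equation}

Let $F_n$, $G_n$ and $E_n$ be the spectral projections of $U_n$ for the open
left half of $\bbT$, the open lower half, and the point $-1$.
Let $P_n$ be the spectral projection of $G_nV_nF_nV_n^*G_n$ for
$(1/2,\infty)$.
Then $P_n\leq G_n$, and $(P_n)$ represents the projection $f'g$.
Since $G_n$, $\ol{G_n}$ and $E_n$ are mutually orthogonal,
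$P_n+\ol{P_n}+E_n$ is a projection.
By \eqref{eq:three} its distance from $V_nF_nV_n^*$ tends to zero, so for
large $n$ the two have equal rank.
As $F_n=F_nG_n+\ol{F_nG_n}+E_n$, this says
\[
	2\rank P_n+\rank E_n=\rank F_n=2\rank(F_nG_n)+\rank E_n .
\]
Thus $P_n$ and $F_nG_n$ are subprojections of $G_n$ of the same rank, and
there is a unitary $Z_n$, equal to the identity on $\ker G_n$, with
$Z_nP_nZ_n^*=F_nG_n$.
Let $z$ be the class of $(Z_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cylinder}]
On the open lower half of $\bbT$ we have $\ell=\pi\chi$.
It follows that $hg=\pi fg$, and that $\ell-\pi\chi\rho$ is continuous on
$\bbT$.
So $v$ commutes with $h-\pi f\rho(u)$, and by \eqref{eq:local}
\[
	vhv^*=h+\pi(f'-f)\rho(u)=h(1-g)+\pi f'g .
\]
With $z$ as in Lemma~\ref{lem:rank} and $y=zv$, we get
$yhy^*=h(1-g)+\pi fg=h$.

If $\tau$ is as in the statement, then $\tau\circ\ell$ is continuous and
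vanishes on the lower half of $\bbT$.
Hence $\tau(h)=(\tau\circ\ell)(u)$ commutes with $v$, and
$\tau(h)z=\tau(h)(1-g)z=\tau(h)$.
This gives \eqref{eq:transfer}.
\end{proof}

\section{Cutting the cylinder}

Conjugation plays no part in this section, and $h$ and $y$ now denote any
commuting pair consisting of a self-adjoint element and a unitary of $\cQ$.
Our goal is to find a ``sign of $h$'' that almost commutes with $y$.

\begin{prop} \label{prop:cut}
For every $\eta>0$ there is a self-adjoint unitary $\sigma\in\cQ$ such that
\[
	\sigma h=h\sigma=|h| \quad\text{and}\quad \|[\sigma,y]\|\leq\eta .
\]
\end{prop}

We prepare with one lemma on polar parts and one on logarithms.

\begin{lem} \label{lem:polar}
Let $x\in\cQ$ be normal, let $\mu\neq\mu'$ be complex numbers, and let
$w,w'\in\cQ$ be unitaries with $x-\mu=w|x-\mu|$ and $x-\mu'=w'|x-\mu'|$.
Then $w$ commutes with $x$, $x^*$ and $w'$.
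\end{lem}

\begin{proof}
Put $a=|x-\mu|$ and $a'=|x-\mu'|$.
Normality gives $wa^2w^*=a^2$, so $w$ commutes with $a$, and hence with
$x=\mu+wa$ and with $x^*$.
The same goes for $w'$.
Therefore
\[
	a[w,w']=[x-\mu,w']=0 \quad\text{and}\quad a'[w,w']=[w,x-\mu']=0 .
\]
Since $a+a'\geq|\mu-\mu'|$ is invertible, $[w,w']=0$.
\end{proof}

\begin{lem} \label{lem:log}
Let $B=C(\Omega)$ be a commutative $C^*$-subalgebra of $\cQ$ containing $1$.
Suppose $s=e^{it}\in B$, where $t=t^*\in\cQ$ and $\|t\|\leq\pi$.
Then $(1+s)t$ is a continuous function of $s$, and $t$ commutes with every
element of $B$ that is constant on the set $\{s=-1\}\subseteq\Omega$.
\end{lem}

\begin{proof}
The function $(1+e^{i\theta})\theta$ on $[-\pi,\pi]$ vanishes at both
endpoints, so it is a continuous function of $e^{i\theta}$.
This is the first claim.
In particular $t(1+s)=(1+s)t$ lies in $B$, so for $c\in B$
\[
	t(1+s)c=c(1+s)t=(1+s)ct .
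\]
Thus $t$ commutes with the closure of $(1+s)B$, which consists of all
functions vanishing on $\{s=-1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Choose $N\geq3$ so that $\alpha=\pi/N$ satisfies $2\alpha\leq\eta$.
For $j\in\bbZ/N\bbZ$ put $\mu_j=e^{2ij\alpha}$, and let $\Gamma_j$ be the
short closed arc of $\bbT$ from $\mu_j$ to $\mu_{j+1}$, with midpoint
$\nu_j=e^{i\alpha}\mu_j$.
The element $x=e^hy$ is normal.
By (Q1) there are unitaries $w_j$ with
\[
	x-\mu_j=w_j|x-\mu_j| .
\]
By Lemma~\ref{lem:polar}, $x$ and the $w_j$ generate a commutative
$C^*$-algebra $B=C(\Omega)$.
It contains $h=\log|x|$ and $y=x|x|^{-1}$.
Define unitaries in $B$ by
\[
	s_j=e^{i\alpha}w_jw_{j+1}^* .
\]
Their product telescopes:
\begin{equation} \label{eq:telescope}
	\prod_j s_j=e^{iN\alpha}=-1 .
\end{equation}
Multiplying out, we also find
\begin{align*}
	|x-\mu_j|\,|x-\mu_{j+1}|\,s_j
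	&=e^{i\alpha}(x-\mu_j)(x-\mu_{j+1})^*\\
	&=e^{i\alpha}|x|^2+e^{-i\alpha}-2\Re(\ol{\nu_j}\,x)\\
	&=2e^h\bigl(\cosh h\cos\alpha-\Re(\ol{\nu_j}\,y)
		+i\sinh h\sin\alpha\bigr).
\end{align*}
Two facts about functions on $\Omega$ can be read off from the last line.
\begin{enumerate}
\item[(a)] Where $h\neq0$, $\Im s_j$ is nonzero and has the sign of $h$.
\item[(b)] Where $h=0$ and $y\notin\Gamma_j$, we have $s_j=1$.
\end{enumerate}

Let $K_j=\{s_j=-1\}\subseteq\Omega$.
By (a) and (b), $h=0$ and $y\in\Gamma_j$ on $K_j$.
At a given point of $K_j$, the value of $y$ lies on at most one other arc.
So by (b) all but at most one of the $s_k$ with $k\neq j$ equal $1$ there, and
\eqref{eq:telescope} forces the remaining one to equal $1$ too.
Thus
\[
	s_k=1 \text{ on } K_j \qquad (k\neq j),
\]
and in particular the closed sets $K_j$ are disjoint.
Since $|y-\nu_j|\leq\alpha$ on $K_j$, the Tietze theorem gives $b\in B$ with
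$\|b-y\|\leq\alpha$ and $b=\nu_j$ on $K_j$ for each $j$.

Use (Q2) to write $s_j=e^{it_j}$ with $t_j=t_j^*$ and $\|t_j\|\leq\pi$.
The functions $h$, $b$ and all the $s_k$ are constant on $K_j$, so $t_j$
commutes with them by Lemma~\ref{lem:log}.
The $t_j$ also commute with one another.
Indeed, let $j\neq k$.
As $(1+s_k)t_k$ is a continuous function of $s_k$,
\[
	(1+s_k)[t_j,t_k]=[t_j,(1+s_k)t_k]=0,
\]
and symmetrically $(1+s_j)[t_j,t_k]=0$.
Now $2+s_j+s_k$ is invertible because $K_j\cap K_k=\emptyset$, so
$[t_j,t_k]=0$.

Put $t=\sum_jt_j$.
Then $e^{it}=-1$ by \eqref{eq:telescope}, so $t$ is invertible, and
\[
	\sigma=t|t|^{-1}
\]
is a self-adjoint unitary commuting with $h$ and $b$.
Hence $\|[\sigma,y]\|=\|[\sigma,y-b]\|\leq2\alpha\leq\eta$.

It remains to check the sign.
Let $\omega$ be a character of the commutative $C^*$-algebra generated by $1$,
$h$ and the $t_j$, and suppose $\omega(h)\neq0$.
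On the subalgebra of $B$ generated by $h$ and $s_j$, the character $\omega$ is
evaluation at a point of $\Omega$.
So by (a), $\sin\omega(t_j)=\Im\omega(s_j)$ has the sign of $\omega(h)$.
As $|\omega(t_j)|\leq\pi$, each $\omega(t_j)$ has that sign, and therefore so
does $\omega(t)$.
This proves $\sigma h=|h|$.
\end{proof}

\begin{rema}
If $x$ is a complex number off the unit circle, then $\alpha-t_j$ is the
change in the argument of $\mu-x$ as $\mu$ runs along $\Gamma_j$.
So $(\pi-t)/2\pi$ is the winding number of the circle around $x$.
The proof shows that this formula keeps its meaning for a normal element of
$\cQ$ whose spectrum meets the circle.
\end{rema}

\section{Proof of the main theorem}

We now cut the upper half of the spectrum of $u$ midway between consecutive
$m$th roots of unity, push each piece onto a root, and do the mirror image of
this in the lower half.

\begin{proof}[Proof of Theorem~\ref{thm:finiteOrder}]
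Let $h=\ell(u)$ and $y$ be as in Proposition~\ref{prop:cylinder}.
For $1\leq k\leq m/2$ put
\[
	\theta_k=\frac{(2k-1)\pi}{m},\qquad
	I_k=\Bigl[\theta_k-\frac\pi m,\;\theta_k+\frac\pi m\Bigr],\qquad
	\tau_k(\theta)=\max\Bigl\{\frac\pi m-|\theta-\theta_k|,\;0\Bigr\}.
\]
The intervals $I_k$ tile $[0,\pi]$, and $\tau_k$ vanishes off the interior of
$I_k$.
Proposition~\ref{prop:cut}, applied to $h-\theta_k$ and $y$, gives
self-adjoint unitaries $\sigma_k$ that commute with $h$ and satisfy
\[
	\sigma_k(h-\theta_k)=|h-\theta_k|,\qquad \|[\sigma_k,y]\|\leq\eta/\pi .
\]
Define self-adjoint elements
\[
	r_k=\sigma_k\tau_k(h)=\tau_k(h)\sigma_k,\qquad
	r=\sum_{k=1}^{m/2}\bigl(r_k-\ol{r_k}\bigr),
\]
and put $u'=ue^{ir}$.
Since $\ol r=-r$, the unitary $u'$ is self-conjugate.

By (Q4), the $m$ elements $\tau_k(h)$ and $\ol{\tau_k(h)}$ are functions of
$u$ that live on disjoint open arcs.
So the product of any two different terms among the $r_k$ and $\ol{r_k}$ is
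zero.
Hence $\|u'-u\|\leq\|r\|\leq\pi/m$.

From \eqref{eq:transfer} we get $[r_k,v]=[\sigma_k,y]\,\tau_k(h)$, which has
norm at most $\eta/m$.
As $v$ is self-conjugate, the same bound holds for $[\ol{r_k},v]$.
Therefore
\[
	\|[u',v]\|=\|[e^{ir},v]\|\leq\|[r,v]\|\leq\eta .
\]

Finally we compute $(u')^m$.
Since $u\tau_k(h)=\tau_k(h)u=\tau_k(h)e^{ih}$, each $r_k$ commutes with $u$,
and then so does each $\ol{r_k}$.
Regard $h$ and $\sigma_k$ as functions on the spectrum of the commutative
algebra that they generate.
Where $h\notin I_k$ we have $r_k=0$.
Where $h\in I_k$ we have $h+r_k=\theta_k+\sigma_k\pi/m$, which is a multiple
of $2\pi/m$.
So $e^{imr_k}=\psi_k(h)$, where $\psi_k(\theta)$ is $e^{-im\theta}$ on $I_k$
and $1$ elsewhere.
Note that $\psi_k$ is continuous and $\psi_k(0)=\psi_k(\pi)=1$.
In other words, $e^{imr_k}$ is the function of $u$ that equals $\lambda^{-m}$
on the arc $\{e^{i\theta}:\theta\in I_k\}$ and $1$ elsewhere.
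By (Q4), its conjugate $e^{-im\ol{r_k}}$ has the same description with the
mirror image of that arc.
These $m$ arcs tile $\bbT$, so $e^{imr}=u^{-m}$ and $(u')^m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that one of the two statements fails for some $\e$, which we may take
less than $1$.
Then there are self-conjugate unitaries $U_n,V_n$ with $\|[U_n,V_n]\|\to0$
such that no pair $(U_n,V_n)$ is within $\e$ of a commuting pair of
self-conjugate unitaries.
Use these as the sequences of Section~\ref{sec:setup}.
Choose an even $m>\pi/\e$, and let $u'$ be given by
Theorem~\ref{thm:finiteOrder} with $\eta=\e/(2m)$.
In what follows $n$ is large.

Averaging a representative of $u'$ with its conjugate, we may represent $u'$
by self-conjugate matrices $X_n$.
These are invertible, and the self-conjugate unitaries $W_n=X_n|X_n|^{-1}$
also represent $u'$.
Since $\|W_n^m-1\|\to0$, the eigenvalues of $W_n$ approach the $m$th roots of
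unity uniformly.
Move each eigenvalue to the nearest root.
This respects complex conjugation, so it produces self-conjugate unitaries
$U_n'$ that represent $u'$ and satisfy $(U_n')^m=1$.
For large $n$,
\[
	\|U_n'-U_n\|<\e \quad\text{and}\quad \|[U_n',V_n]\|<\e/m .
\]
The matrix
\[
	A_n=\frac1m\sum_{k=0}^{m-1}(U_n')^k\,V_n\,(U_n')^{-k}
\]
is self-conjugate and commutes with $U_n'$.
Its $k$th term is within $k\|[U_n',V_n]\|$ of $V_n$, so $\|A_n-V_n\|<\e/2$.
The singular values of $A_n$ are therefore within $\e/2$ of $1$.
Hence $V_n'=A_n|A_n|^{-1}$ is a self-conjugate unitary that commutes with
$U_n'$, and
\[
	\|V_n'-V_n\|\leq\|V_n'-A_n\|+\|A_n-V_n\|<\e .
\]
The pair $(U_n',V_n')$ contradicts the choice of $(U_n,V_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bols}
A.~Bols,
\emph{Localization dichotomy for Hall insulators on the lattice},
arXiv:2610.08278.

\bibitem{BEEK}
O.~Bratteli, G.~A. Elliott, D.~E. Evans and A.~Kishimoto,
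\emph{Homotopy of a pair of approximately commuting unitaries in a simple
$C^*$-algebra},
J. Funct. Anal. \textbf{160} (1998), 466--523.

\bibitem{Davidson}
K.~R. Davidson,
\emph{Almost commuting Hermitian matrices},
Math. Scand. \textbf{56} (1985), 222--240.

\bibitem{DHK}
A.~Dor-On, L.~Hall and I.~Kachkovskiy,
\emph{On almost commuting unitary matrices},
arXiv:2510.03674.

\bibitem{ELP}
S.~Eilers, T.~A. Loring and G.~K. Pedersen,
\emph{Morphisms of extensions of $C^*$-algebras: pushing forward the Busby
invariant},
Adv. Math. \textbf{147} (1999), 74--109.

\bibitem{EL}
R.~Exel and T.~A. Loring,
\emph{Almost commuting unitary matrices},
Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem{FR}
P.~Friis and M.~R{\o}rdam,
\emph{Almost commuting self-adjoint matrices---a short proof of Huaxin Lin's
theorem},
J. Reine Angew. Math. \textbf{479} (1996), 121--131.

\bibitem{GL}
G.~Gong and H.~Lin,
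\emph{Almost multiplicative morphisms and almost commuting matrices},
J. Operator Theory \textbf{40} (1998), 217--275.

\bibitem{GNVW}
D.~Gross, V.~Nesme, H.~Vogts and R.~F. Werner,
\emph{Index theory of one dimensional quantum walks and cellular automata},
Comm. Math. Phys. \textbf{310} (2012), 419--454.

\bibitem{Halmos}
P.~R. Halmos,
\emph{Some unsolved problems of unknown depth about operators on Hilbert
space},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{76} (1976/77), 67--76.

\bibitem{Hastings}
M.~B. Hastings,
\emph{Making almost commuting matrices commute},
Comm. Math. Phys. \textbf{291} (2009), 321--345.

\bibitem{HL}
M.~B. Hastings and T.~A. Loring,
\emph{Almost commuting matrices, localized Wannier functions, and the quantum
Hall effect},
J. Math. Phys. \textbf{51} (2010), 015214.

\bibitem{Herrera1}
D.~Herrera,
\emph{A projection characterization and symmetry bootstrap for elements of a
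von Neumann algebra that are nearby commuting elements},
arXiv:2412.20795.

\bibitem{Herrera2}
D.~Herrera,
\emph{Applications of the projection characterization and symmetry bootstrap
for operators that are nearby commuting operators},
arXiv:2609.15057.

\bibitem{KS}
I.~Kachkovskiy and Y.~Safarov,
\emph{Distance to normal elements in $C^*$-algebras of real rank zero},
J. Amer. Math. Soc. \textbf{29} (2016), 61--80.

\bibitem{Kitaev}
A.~Kitaev,
\emph{Anyons in an exactly solved model and beyond},
Ann. Physics \textbf{321} (2006), 2--111.

\bibitem{Lin}
H.~Lin,
\emph{Almost commuting selfadjoint matrices and applications},
Fields Inst. Commun. \textbf{13} (1997), 193--233.

\bibitem{Loring}
T.~A. Loring,
\emph{When matrices commute},
Math. Scand. \textbf{82} (1998), 305--319.

\bibitem{LS}
T.~A. Loring and A.~P.~W. S{\o}rensen,
\emph{Almost commuting orthogonal matrices},
J. Math. Anal. Appl. \textbf{420} (2014), 1051--1068; arXiv:1311.4575.

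\bibitem{Voiculescu}
D.~Voiculescu,
\emph{Asymptotically commuting finite rank unitary operators without commuting
approximants},
Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\end{thebibliography}

\end{document}
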